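\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Bns}{\mathcal{B}_{\mathrm{ns}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An elementary proof of the threshold theorem for Berg-Urbanik semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Bernstein function $\phi$ defines a multiplicative convolution semigroup $(\nu_t)_{t\geq 0}$ with moments $(\phi(1)\cdots\phi(n))^t$. Patie and Vaidyanathan estimated the time at which $\nu_t$ ceases to be determined by its moments, by means of exact asymptotics for its density. We give a short proof of their theorem, based on Chebyshev's inequality, size-biasing and an explicit function with vanishing moments. The proof shows more: if the potential measure of $\phi$ is not singular, then $\nu_t$ is indeterminate exactly when $\sum_n\phi(n)^{-t/2}<\infty$, and the threshold is $2/\delta_\phi$, where $\delta_\phi$ is the lower index of $\phi$. We also correct the wording of one endpoint assertion in the original statement.
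\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Stieltjes moment problem for the Berg-Urbanik semigroups. Given a Bernstein function $\phi\not\equiv 0$, Berg \cite[Theorem 1.8]{berg05}, see also \cite{berg07}, constructed a convolution semigroup $(\nu_t)_{t\geq 0}$ of probability measures on the multiplicative group $(0,\infty)$ such that
\begin{equation}\label{eq:moments}
\int_0^\infty x^n\,\nu_t(dx)=\big(\phi(1)\cdots\phi(n)\big)^t,\qquad n=0,1,2,\ldots
\end{equation}
The case $\phi(u)=u$ is due to Urbanik \cite{urbanik}. The measure $\nu_t$ is always moment determinate for $t\leq 2$, see \cite{bergduran,berg05}, and Berg \cite{berg05} found that Urbanik's semigroup is indeterminate at all later times.

For general $\phi$, the main theorem of Patie and Vaidyanathan \cite[Theorem 2.1]{PV} bounds the time of this transition in terms of the growth of $\phi$. Its difficult half is indeterminacy. They obtain it from the exact behavior of the density of $\nu_t$ at infinity, which requires Bernstein-Gamma functions, the Tauberian estimates of \cite{PS} and the closure theorem for Gaussian tails of \cite{BKR}. They then apply their Abelian criterion \cite{PV2}, and treat functions with a drift by a separate factorization.

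The shortest earlier argument known to us, and the closest to our results, is that of Simon \cite[Section 2]{simon}. He assumes that the image of $\nu_1$ under the logarithm is self-decomposable. The theory of Sato and Yamazato \cite{SY} then gives a density that is log-concave near $+\infty$, and converse forms of Carleman's criterion \cite{lin,pakes} show that this criterion is sharp. His assumption holds for complete Bernstein functions, but it can fail for functions with a drift, see Example~\ref{ex:drift}.

Our proof needs no information on the shape or the asymptotics of a density, and it does not use Krein's criterion. With $r_n=\phi(n)^t$, it has three steps.
\begin{enumerate}
\item By Chebyshev's inequality, $\nu_t$ has mass at least $q^n$ near $r_n$, for a fixed $q>0$.
\item The moments are unchanged if we size-bias $\nu_t$ and then multiply by a suitable independent factor. This spreads the mass found in the first step into a density of size at least a constant times $q^n$.
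\item If $\sum_n r_n^{-1/2}<\infty$, an explicit function with vanishing moments fits under this density.
\end{enumerate}

Each of these devices has a history. The first is the change of measure used for the lower bound in Cram\'er's theorem. The factorization in the second expresses the recurrence satisfied by the moments, as in \cite{BY,bergduran,HY}; for $\phi(u)=u$ it is the integral equation recorded in \cite[Section 1]{simon}. The third combines Stieltjes' method of perturbation \cite{stieltjes} with the infinite convolution from the proof of the Denjoy-Carleman theorem, see \cite[Section 1.3]{hormander}. A lower bound on an absolutely continuous component was also used recently by Minchev \cite{minchev}, together with Krein's criterion, for the reciprocal of an exponential functional. Our contribution is to combine these devices so that the integer moments supply the whole estimate.

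Section~\ref{sec:main} states the threshold theorem and the criterion behind it. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

We first fix notation. Let $\B$ be the set of functions $\phi\not\equiv 0$ of the form
\[
\phi(u)=\mathsf{k}+\mathsf{d}u+\int_0^\infty(1-e^{-uy})\,\mu(dy),\qquad u\geq 0,
\]
where $\mathsf{k},\mathsf{d}\geq 0$ and $\mu$ is a measure on $(0,\infty)$ with $\int(1\wedge y)\mu(dy)<\infty$. Such functions are non-decreasing, concave and positive on $(0,\infty)$. We write $\B_\J$ for the subset on which $\mu$ has a non-increasing density. The Blumenthal-Getoor index and the lower index are
\[
\beta_\phi=\inf\Big\{\beta\geq 0;\ \limsup_{u\to\infty}u^{-\beta}\phi(u)<\infty\Big\},\qquad
\delta_\phi=\sup\Big\{\delta\geq 0;\ \liminf_{u\to\infty}u^{-\delta}\phi(u)>0\Big\},
\]
so that $0\leq\delta_\phi\leq\beta_\phi\leq 1$. We set $2/0=\infty$. A probability measure on $[0,\infty)$ is \emph{determinate} if no other probability measure on $[0,\infty)$ has the same moments, and \emph{indeterminate} otherwise.

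Apart from the existence of $(\nu_t)_{t\geq0}$ and standard facts about Laplace and Fourier transforms, the proofs use two classical results.
\begin{itemize}
\item \emph{Carleman's criterion} \cite[p.~20]{ST}. A probability measure on $[0,\infty)$ with moments $m_n$ is determinate if $\sum_{n\geq 1}m_n^{-1/(2n)}=\infty$.
\item If $\phi\in\B$ and $s>0$, then $\phi^{-s}$ is completely monotone \cite[Theorem 3.7]{SSV}, and hence is the Laplace transform of a measure on $[0,\infty)$.
\end{itemize}
The measure with Laplace transform $1/\phi$ is the \emph{potential measure} $U$ of $\phi$. We call a measure \emph{non-singular} if its absolutely continuous part is non-zero, and we put
\[
\Bns=\{\phi\in\B;\ U\text{ is non-singular}\}.
\]

\subsection{The threshold theorem}\label{subsec:threshold}

We write $\nu_t^\phi$ for $\nu_t$ when the function has to be specified, and define
\[
\T_\phi=\inf\{t>0;\ \nu_t^\phi\text{ is indeterminate}\},\qquad \inf\emptyset=\infty .
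\]
Indeterminacy persists as $t$ increases, see Lemma~\ref{lem:product}. The following is \cite[Theorem 2.1]{PV}, with items (1) and (3) sharpened and with the correction explained in Remark~\ref{rem:endpoint}.

\begin{theorem}\label{thm:threshold}
Let $\phi\in\B$.
\begin{enumerate}
\item We have $\T_\phi\geq 2/\delta_\phi\geq 2/\beta_\phi$. If $\beta_\phi>0$ and $\limsup_{u\to\infty}u^{-\beta_\phi}\phi(u)<\infty$, then $\nu_{2/\beta_\phi}$ is determinate. If $\phi$ is bounded, then $\beta_\phi=0$ and $\nu_t$ is determinate for every $t$.
\item If $\mathsf{d}>0$, then $\T_\phi=2$ and $\nu_2$ is determinate.
\item If $\phi^{s}\in\B_\J$ for all $s\in(0,1)$, or if $\phi\in\Bns$, then $\T_\phi=2/\delta_\phi$. In particular $2/\beta_\phi\leq\T_\phi\leq 2/\delta_\phi$, and $\T_\phi=2/\beta_\phi$ when $\delta_\phi=\beta_\phi$.
\item If $\vartheta\in\B$ and $\phi/\vartheta\in\B$, then $\T_\phi\leq\T_\vartheta$. If moreover $\vartheta^s\in\B_\J$ for all $s\in(0,1)$, then $\T_\phi\leq 2/\delta_\vartheta$.
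\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:endpoint}
In the arXiv version of \cite{PV}, the second assertion of item (1) is printed with $\nu_{\T_\phi}$ in place of $\nu_{2/\beta_\phi}$. The argument given there proves determinacy at time $2/\beta_\phi$, and the two statements agree when $\T_\phi=2/\beta_\phi$. Without this equality the printed statement can be false, as Example~\ref{ex:endpoint} shows.
\end{remark}

The proof is in Section~\ref{subsec:proof-threshold}. Item (3) shows that, of the two bounds found in \cite{PV}, the upper one is always attained under the hypothesis made there.

\subsection{A converse to Carleman's criterion}\label{subsec:criterion}

The indeterminacy assertions in items (2) and (3) both come from the next result, which also decides what happens at the threshold.

\begin{theorem}\label{thm:criterion}
Let $\phi\in\B$ and $t>0$. If $\nu_t$ is indeterminate, then
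\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\phi(n)^{-t/2}<\infty .
\end{equation}
Conversely, if $\phi\in\Bns$ and \eqref{eq:series} holds, then $\nu_t$ is indeterminate.
\end{theorem}

Membership of $\Bns$ is easy to check.

\begin{proposition}\label{prop:ns}
A function $\phi\in\B$ belongs to $\Bns$ in each of the following cases:
\begin{enumerate}
\item $\mathsf{d}>0$;
\item $\mu$ is non-singular;
\item $\phi$ is not constant and $\phi^{1/2}\in\B_\J$.
\end{enumerate}
\end{proposition}

Both results are proved in Section~\ref{subsec:proof-criterion}. Under his self-decomposability assumption, Simon \cite[Section 2]{simon} already observed that Carleman's condition is necessary and sufficient, and that logarithmic corrections to $\phi$ can make the threshold measure indeterminate. We do not know whether the converse in Theorem~\ref{thm:criterion} remains true when $U$ is singular. That case is not needed for Theorem~\ref{thm:threshold}.

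\section{Examples}\label{sec:examples}

\begin{example}\label{ex:drift}
Let $\phi(u)=u+1-e^{-u}$. By Theorem~\ref{thm:threshold}(2), $\nu_t$ is determinate exactly for $t\leq 2$. This function is not covered by the self-decomposability assumption of \cite{simon}. That assumption requires $\phi'/\phi$ to be the Laplace transform of a function $\kappa$ such that $\kappa(y)/(e^y-1)$ is non-increasing, see \cite[Proposition 3.5]{HY}. Here, by \eqref{eq:renewal} below, $U$ has a density $v$ on $[0,\infty)$ satisfying $v(y)=1-\int_{(y-1)^+}^y v(r)\,dr$. Thus $v$ is continuous, $v(0)=1$, and
\[
\kappa(y)=v(y)+v(y-1)\mathbf{1}_{\{y\geq 1\}}
\]
jumps upwards at $y=1$.
\end{example}

\begin{example}\label{ex:endpoint}
Put $a_j=2^{3^j}$ and $\phi=\phi_1+\phi_2$, where
\[
\phi_1(u)=u^{1/4}\sqrt{\log(1+u)},\qquad \phi_2(u)=\sum_{j=0}^\infty\sqrt{a_j}\,\frac{u}{u+a_j}.
\]
Both functions are positive on $(0,\infty)$ and extend to analytic self-maps of the upper half-plane; for $\phi_1$, note that it is the geometric mean of $\sqrt u$ and $\log(1+u)$. So $\phi$ is a complete Bernstein function \cite[Theorem 6.2]{SSV}. Its L\'evy measure is non-zero and has a density, whence $\phi\in\Bns$.

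For $a_j\leq u\leq a_{j+1}$, splitting the series after the index $j$ gives
\[
\phi_2(u)\leq 2\sqrt{a_j}+\frac{2u}{\sqrt{a_{j+1}}}\leq 4\sqrt u .
\]
In particular $\phi_2(u)\leq 4u^{1/4}$ at $u=a_j^2$, while $\phi_2(a_j)\geq\frac12\sqrt{a_j}$. It follows that
\[
\beta_\phi=\tfrac12,\qquad \limsup_{u\to\infty}u^{-1/2}\phi(u)<\infty,\qquad \delta_\phi=\tfrac14 .
\]
Theorem~\ref{thm:threshold}(3) gives $\T_\phi=8$. Since $\phi(n)^{-4}\leq 1/(n\log^2(1+n))$, Theorem~\ref{thm:criterion} shows that $\nu_{\T_\phi}$ is indeterminate, although $\phi$ satisfies the growth condition in Theorem~\ref{thm:threshold}(1).
\end{example}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs for Section~\ref{subsec:criterion}}\label{subsec:proof-criterion}

Fix $\phi\in\B$ and $t>0$, and write
\[
r_n=\phi(n)^t,\qquad m_n=r_1\cdots r_n,\qquad m_0=1,\qquad q=(2e^t)^{-1}.
\]
Since $\phi$ is non-negative, non-decreasing and concave,
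\begin{equation}\label{eq:concave}
(k/n)^t\leq r_k/r_n\leq 1,\qquad 1\leq k\leq n .
\end{equation}
In particular $r_{n+1}/r_n\to 1$. The three steps described in the introduction rest on the following three lemmas.

\begin{lemma}\label{lem:mass}
Let $1<\lambda\leq 2$ and $I_n=[r_n/\lambda,\lambda r_n]$. Then $\nu_t(I_n)\geq q^n$ for all large $n$.
\end{lemma}

\begin{proof}
Under the probability measure $x^{n-1}\nu_t(dx)/m_{n-1}$, the variable $x/r_n$ has mean $1$ and variance $r_{n+1}/r_n-1$, which tends to $0$. By Chebyshev's inequality, this measure gives mass at least $\frac12$ to $I_n$ for large $n$. Since $x\leq 2r_n$ on $I_n$, we obtain from \eqref{eq:concave} that
\[
\nu_t(I_n)\geq\frac{m_{n-1}}{2(2r_n)^{n-1}}=2^{-n}\prod_{k=1}^n\frac{r_k}{r_n}\geq 2^{-n}\Big(\frac{n!}{n^n}\Big)^t\geq q^n. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\phi\in\Bns$ and $t>2$. There are a positive random variable $B$ and constants $a,c>0$ and $\lambda\in(1,2]$ such that $\E[B^n]=r_1/r_{n+1}$ for all $n\geq 0$, and $\Prob(B\in dx)\geq c\,dx$ on $[a/\lambda,a\lambda^2]$.
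\end{lemma}

\begin{proof}
For $s>0$, let $\tau_s$ be the probability measure on $[0,\infty)$ with Laplace transform $u\mapsto(\phi(1)/\phi(1+u))^s$. Choose $B$ so that $-\log B$ has law $\tau_t$. Then $B$ has the stated moments.

The measure $\tau_1(dy)=\phi(1)e^{-y}U(dy)$ is non-singular, so it dominates $f(y)dy$ for some bounded $f\geq 0$ with $0<\int f\leq 1$. Hence $\tau_t=\tau_1*\tau_1*\tau_{t-2}$ dominates $g(y)dy$, where $g=f*f*\tau_{t-2}$. As $f\in L^2(\R)$, the function $f*f$ is bounded and continuous, and therefore so is $g$. Moreover $\int g>0$. Thus the law of $B$ dominates $g(-\log x)\,dx/x$, whose density is bounded away from zero in a neighborhood of some $a>0$.
\end{proof}

\begin{lemma}\label{lem:null}
Assume that $\sum_n r_n^{-1/2}<\infty$, and let $a,x_0>0$. There is a continuous function $w\not\equiv 0$ on $[0,\infty)$, vanishing on $[0,x_0]$, such that $\int_0^\infty x^jw(x)dx=0$ for all integers $j\geq 0$ and, for some constant $C$,
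\[
|w(x)|\leq Cq^n\qquad\text{whenever }n\geq 1\text{ and }x\geq ar_n .
\]
\end{lemma}

\begin{proof}
Put
\[
\ell_k=\frac1q\sqrt{\frac{2}{ar_k}},\qquad L=\sum_{k=1}^\infty\ell_k<\infty,\qquad h(\xi)=\prod_{k=1}^\infty\frac{\sin(\ell_k\xi)}{\ell_k\xi}.
\]
Then $h$ is the characteristic function of $\sum_k\ell_kV_k$, where the $V_k$ are independent and uniform on $[-1,1]$. Every factor is at most $1$ in modulus, so
\begin{equation}\label{eq:h}
|h(\xi)|\leq\prod_{k=1}^n\frac{1}{\ell_k\xi},\qquad \xi>0,\ n\geq 1 .
\end{equation}
Thus $h$ decays faster than any power, and $\sum_k\ell_kV_k$ has the smooth density $y\mapsto\frac1\pi\int_0^\infty h(\xi)\cos(y\xi)\,d\xi$. This density vanishes for $y>L$. Differentiating it $2j+1$ times at $y=2L$ gives
\[
\int_0^\infty\xi^{2j+1}h(\xi)\sin(2L\xi)\,d\xi=0,\qquad j\geq 0 .
\]
Define $w(x)=h(\xi)\sin(2L\xi)$, where $\xi=\sqrt{(x-x_0)^+}$. The substitution $x=x_0+\xi^2$ shows that $w$ integrates to zero against every power of $x-x_0$, hence against every polynomial. Also $w\not\equiv 0$, because $h(0)=1$.

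If $x\geq ar_n\geq 2x_0$, then $\xi^2\geq ar_n/2$, so $\ell_k\xi\geq 1/q$ for all $k\leq n$, and \eqref{eq:h} gives $|w(x)|\leq q^n$. The finitely many $n$ with $ar_n<2x_0$ are absorbed into $C$, since $|w|\leq 1$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:criterion}}
Since $m_n\leq r_n^n$, we have $m_n^{-1/(2n)}\geq\phi(n)^{-t/2}$. The first assertion therefore follows from Carleman's criterion.

Now let $\phi\in\Bns$ and assume \eqref{eq:series}. Then $r_n\to\infty$, and $t>2$ because $r_n\leq r_1n^t$. Take $B,a,c,\lambda$ from Lemma~\ref{lem:factor}. Let $Z$ be independent of $B$ with law $z\,\nu_t(dz)/r_1$, and let $\rho$ be the law of $BZ$. It has the same moments as $\nu_t$, since
\[
\E[(BZ)^n]=\frac{r_1}{r_{n+1}}\cdot\frac{m_{n+1}}{r_1}=m_n .
\]
Choose $n_0$ such that $r_{n+1}\leq\lambda r_n$ and $\nu_t(I_n)\geq q^n$ for all $n\geq n_0$, using Lemma~\ref{lem:mass}. For such $n$, let $A$ be a Borel subset of $J_n=[ar_n,ar_{n+1})$, with Lebesgue measure $|A|$. If $z\in I_n$, then $A/z\subset[a/\lambda,a\lambda^2]$, so $\Prob(zB\in A)\geq c|A|/z$. Consequently
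\begin{equation}\label{eq:lower}
\rho(A)\geq\int_{I_n}\frac{c|A|}{z}\,\frac{z\,\nu_t(dz)}{r_1}\geq\frac{c}{r_1}\,q^n|A| .
\end{equation}
The intervals $J_n$, $n\geq n_0$, partition $[x_0,\infty)$, where $x_0=ar_{n_0}$. Take $w$ and $C$ from Lemma~\ref{lem:null} for these $a$ and $x_0$. By \eqref{eq:lower}, the two measures
\[
\rho(dx)\pm\frac{c}{Cr_1}\,w(x)\,dx
\]
are non-negative. They are distinct, and both have the moments $(m_n)_{n\geq 0}$. Hence $\nu_t$ is indeterminate. \qed

\subsubsection{Proof of Proposition~\ref{prop:ns}}
(1) The function $\phi(u)/u$ is the Laplace transform of $\mathsf{d}\delta_0(dy)+(\mathsf{k}+\mu(y,\infty))dy$. So the identity $\frac1u=\frac{1}{\phi(u)}\cdot\frac{\phi(u)}{u}$ reads
\begin{equation}\label{eq:renewal}
dy=\mathsf{d}\,U(dy)+U*\big((\mathsf{k}+\mu(y,\infty))dy\big)\qquad\text{on }[0,\infty).
\end{equation}
If $\mathsf{d}>0$, it follows that the non-zero measure $U$ is absolutely continuous.

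(2) The identity $-(1/\phi)'=\phi'/\phi^2$ reads $y\,U(dy)=U*U*(\mathsf{d}\delta_0(dy)+y\,\mu(dy))$. The convolution of a non-singular measure with a non-zero measure is non-singular, so $U$ is non-singular if $\mu$ is.

(3) As $\phi^{1/2}$ is not constant, it has a positive drift or a non-zero absolutely continuous L\'evy measure. Its potential measure $V$ is non-singular by (1) or (2), and hence so is $U=V*V$. \qed

\subsection{Proofs for Section~\ref{subsec:threshold}}\label{subsec:proof-threshold}

For item (4) we need a special case of a lemma of Berg and Dur\'an \cite[Lemma 2.2]{bergduran}, whose proof we include. The symbol $\diamond$ denotes multiplicative convolution.

\begin{lemma}\label{lem:product}
Let $\chi\in\B$ and $s>0$. If a probability measure $\rho$ on $[0,\infty)$ is indeterminate, then so is $\rho\diamond\nu_s^\chi$.
\end{lemma}

\begin{proof}
Let $\rho'\neq\rho$ have the same moments as $\rho$. Then $\rho\diamond\nu_s^\chi$ and $\rho'\diamond\nu_s^\chi$ have the same moments. The function $b\mapsto\int x^{ib}\nu_s^\chi(dx)$ has no real zeros, being the characteristic function of an infinitely divisible law. If the two convolutions were equal, we would thus have $\int_{(0,\infty)}x^{ib}\rho(dx)=\int_{(0,\infty)}x^{ib}\rho'(dx)$ for all $b\in\R$. Then $\rho$ and $\rho'$ would agree on $(0,\infty)$, and also at $0$ since both have mass $1$. This is a contradiction.
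\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:threshold}}
We first locate the convergence of the series \eqref{eq:series}. If $t>2/\delta_\phi$, then $\liminf_n n^{-\delta}\phi(n)>0$ for some $\delta>2/t$, and the series converges. If the series converges, then $n\phi(n)^{-t/2}$ is bounded because the terms are non-increasing. As $\phi$ is non-decreasing, this gives $\delta_\phi\geq 2/t$. Thus
\begin{equation}\label{eq:index}
\text{the series \eqref{eq:series} diverges for }t<2/\delta_\phi\text{ and converges for }t>2/\delta_\phi .
\end{equation}

(1) The bound $\T_\phi\geq 2/\delta_\phi$ follows from \eqref{eq:index} and the first part of Theorem~\ref{thm:criterion}. If $\beta_\phi>0$ and $\phi(n)=O(n^{\beta_\phi})$, then at $t=2/\beta_\phi$ the series dominates a positive multiple of the harmonic series, so $\nu_t$ is determinate. If $\phi$ is bounded, then $\beta_\phi=0$ and $\T_\phi=\infty$.

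(2) Here $\mathsf{d}n\leq\phi(n)\leq\phi(1)n$, so \eqref{eq:series} holds exactly when $t>2$. Apply Proposition~\ref{prop:ns}(1) and Theorem~\ref{thm:criterion}.

(3) If $\phi$ is constant, then $\T_\phi=\infty=2/\delta_\phi$ by (1). Otherwise $\phi\in\Bns$, either by assumption or by Proposition~\ref{prop:ns}(3). Theorem~\ref{thm:criterion} and \eqref{eq:index} then give $\T_\phi=2/\delta_\phi$.

(4) By \eqref{eq:moments}, the measures $\nu_t^\phi$ and $\nu_t^\vartheta\diamond\nu_t^{\phi/\vartheta}$ have the same moments. By Lemma~\ref{lem:product}, $\nu_t^\phi$ is therefore indeterminate whenever $\nu_t^\vartheta$ is, so $\T_\phi\leq\T_\vartheta$. The last assertion follows by applying (3) to $\vartheta$. \qed

\end{document}
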